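\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H^2}
\newcommand{\Disk}{\mathbb D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[Stability of embeddings in flat Lorentzian manifolds]{The H\"older exponents of convex embeddings of non-positively curved surfaces in flat Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fillastre and Slutskiy realized every non-positively curved metric on a closed surface of higher genus by a convex Cauchy surface in a flat Fuchsian spacetime. We show that this surface is unique, and that it is a locally H\"older function of the metric exactly for the exponents smaller than $1/2$. The modulus of continuity is at most $\epsilon^{1/2}\log^2(1/\epsilon)$, and it can be as large as $\epsilon^{1/2}\log^{1/4}(1/\epsilon)$.
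\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A.D.~Alexandrov characterized the distances induced on closed convex surfaces of Euclidean space \cite{Ale}, and A.V.~Pogorelov proved that such a distance determines the surface \cite{Pog}. A problem going back to Cohn-Vossen asks how far the surface can move when its distance changes by at most $\epsilon$. Volkov \cite{Vol} gave a bound of order $\epsilon^{1/24}$; see \cite{Pro} for a critical discussion of his proof.

Throughout, $S$ is a closed, connected, oriented surface of genus at least $2$. A \emph{metric of non-positive curvature} is a locally CAT(0) length distance inducing the topology of $S$. The Lorentzian counterpart of Alexandrov's theorem is due to Fillastre and Slutskiy (the terms are defined below).

\begin{theorem}[\cite{FS}]\label{thm:FS}
For every metric $d$ of non-positive curvature on $S$, the universal cover $(\tilde S,\tilde d)$ has a Fuchsian convex isometric immersion into Minkowski space.
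\end{theorem}

In the quotient, $(S,d)$ becomes a convex Cauchy surface of a flat spacetime $(S\times(0,\infty),\,t^2g-dt^2)$, with $g$ hyperbolic. Let $u_d:S\to\R$ be the restriction of the time $t$ to this surface. Theorem~\ref{thm:FS} is obtained by a compactness argument, which gives neither uniqueness nor an estimate. We prove both, and find the exact range of H\"older exponents.

\begin{theorem}\label{thm:holder}
The immersion of Theorem~\ref{thm:FS} is unique up to linear isometries. For the uniform distances between metrics and between functions, the map $d\mapsto u_d$ is locally H\"older continuous with every exponent less than $1/2$. It is not H\"older continuous with exponent $1/2$ on any non-empty open set.
\end{theorem}

This will follow from two more precise statements, for which we need some notation. Minkowski space $\R^{2,1}$ carries the form $\la P,Q\ra=P_1Q_1+P_2Q_2-P_3Q_3$. We write $|P|$ for the Euclidean norm, $P_H=(P_1,P_2)$ for the horizontal part, $I^+(0)=\{P_3>|P_H|\}$, and $O^+(2,1)$ for the group of linear isometries preserving $I^+(0)$. A vector $P$ is \emph{spacelike} if $\la P,P\ra>0$.

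A \emph{spacelike convex surface} is the graph of a convex function on $\R^2$ all of whose subgradients have norm less than $1$. Its \emph{induced distance} is the infimum of $\int\la c',c'\ra^{1/2}$ over the Lipschitz curves $c$ of the surface joining two given points. A \emph{Fuchsian convex isometric immersion} is a pair $(\phi,\rho)$ such that
\begin{itemize}
\item $\phi$ is an isometry from $(\tilde S,\tilde d)$ onto a spacelike convex surface in $I^+(0)$;
\item $\rho$ is a discrete and faithful representation of $\pi_1S$ into the identity component of $O(2,1)$, and $\phi(\gamma.p)=\rho(\gamma)\phi(p)$.
\end{itemize}
To any map $\phi$ with values in $I^+(0)$ we associate $f=-\la\phi,\phi\ra$ and $u=\sqrt f$, with the same indices as $\phi$. For a Fuchsian immersion, $u$ is the lift of $u_d$. Finally, set
$$\omega(\epsilon)=\epsilon^{1/2}\log^2(1/\epsilon)~.$$

\begin{theorem}\label{thm:upper}
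Given $D,\sigma,R>0$ and the genus of $S$, there are $C,\epsilon_0>0$ with the following property. Let $d_1,d_2$ be metrics of non-positive curvature on $S$, of diameter at most $D$ and systole at least $\sigma$, such that $|d_1-d_2|\leq\epsilon$ with $0<\epsilon\leq\epsilon_0$. Let $(\phi_i,\rho_i)$ be Fuchsian convex isometric immersions of $(\tilde S,\tilde d_i)$. Then
$$|u_1-u_2|\leq C\omega(\epsilon)\quad\text{on }\tilde S~.$$
Moreover, if $o\in\tilde S$ and $\phi_1(o)$ is on the vertical axis, there is $A\in O^+(2,1)$ with
$$|\phi_1(p)-A\phi_2(p)|\leq C\omega(\epsilon)~,\qquad \|\rho_1(\gamma)-A\rho_2(\gamma)A^{-1}\|\leq C\omega(\epsilon)$$
whenever $\tilde d_1(o,p)\leq R$ and $\tilde d_1(o,\gamma.o)\leq R$.
\end{theorem}

A metric of non-positive curvature is \emph{polyhedral} if it is flat away from finitely many cone points.

\begin{theorem}\label{thm:lower}
Let $d$ be a polyhedral metric of non-positive curvature on $S$. There are $c>0$, positive numbers $\epsilon_k\to0$, and metrics of non-positive curvature $d_k^+,d_k^-$ converging uniformly to $d$, such that
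$$|d_k^+-d_k^-|\leq\epsilon_k\qquad\text{and}\qquad \max_S|u_{d_k^+}-u_{d_k^-}|\geq c\,\epsilon_k^{1/2}\log^{1/4}(1/\epsilon_k)~.$$
\end{theorem}

The uniqueness in Theorem~\ref{thm:holder} is a case of Proposition~\ref{prop:unique}. The remaining assertions follow from Theorems~\ref{thm:upper} and~\ref{thm:lower}. Indeed, a change of $\epsilon$ in the metric changes the diameter and the systole by at most $2\epsilon$, and polyhedral metrics are dense \cite[Section~2.4]{FS}. We do not determine the best power of the logarithm, which lies between $1/4$ and $2$.

Uniqueness was known among smooth immersions of negatively curved metrics \cite{LS} and among polyhedral immersions \cite{Fil}; the general case was left open in \cite{FS}. These two results have been extended to non-Fuchsian flat spacetimes by Smith \cite{Smi} and by Fillastre and Prosanov \cite{FP} respectively. The smooth anti-de Sitter problem was recently solved in \cite{PSS}. For arbitrary convex surfaces, the closest result we know is Prosanov's rigidity theorem for hyperbolic Fuchsian manifolds \cite{Pro}, where the quantitative question is raised as a problem.

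The proof of Theorem~\ref{thm:upper} starts from an idea of Pogorelov \cite{Pog}: if $\phi_1$ and $\phi_2$ are isometric, then $\phi_1-\phi_2$ is an infinitesimal isometric deformation of $\phi_1+\phi_2$, and such deformations of convex surfaces obey a maximum principle. We also use their projective invariance, due to Darboux and Sauer (see \cite{Izm}). The following points require more.
\begin{itemize}
\item The sum $\phi_1+\phi_2$ could degenerate at small scales. The causal order prevents this: if the sum is spacelike at one scale, it remains so at smaller ones.
\item The hypothesis $|d_1-d_2|\leq\epsilon$ gives no pointwise control of derivatives. We smooth the data on ellipses over which the surface is nearly flat, by means of the logarithmic Laplace transform used in \cite{BE}.
\item No ellipticity constant is available. We estimate a Green function by the Alexandrov--Bakelman--Pucci method, in the spirit of \cite{Lin}.
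\end{itemize}
Each of the last two points costs one logarithm. The examples of Theorem~\ref{thm:lower} rest on the fact, familiar from Nash's work \cite{Nas}, that small oscillations produce a mean strain. Here they are placed at many scales near a segment, in such a way that their effects add up while a shortest path feels only a few of them.

Section~\ref{sec:paths} collects facts on shortest paths, and Section~\ref{sec:max} contains the linear estimate. In Section~\ref{sec:sum}, which is the technical core, this estimate is transferred to pairs of convex surfaces. Theorem~\ref{thm:upper} is deduced in Section~\ref{sec:upper}, and the examples are built in Section~\ref{sec:lower}.

\section{Shortest paths on convex surfaces}\label{sec:paths}

\subsection{Future convex curves}

Write $P\preceq Q$ if $Q-P$ is in the closure of $I^+(0)$. If $P\preceq X\preceq Q$, then $|X|\leq 3(|P|+|Q|)$. If in addition $P$ and $Q$ are spacelike, so is $X$, because $0\preceq X$ would give $0\preceq Q$, and $X\preceq0$ would give $P\preceq0$.

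A curve $c$ is \emph{future convex} if $-\la c,n\ra$ is a convex function for all $n\in I^+(0)$. Such a curve lies in the past of its chords, and its difference quotients and its derivative are non-decreasing for $\preceq$. The next lemma is the Lorentzian form of classical results of Alexandrov and Liberman; compare \cite[Section~3]{FS} and \cite[Section~4]{LP}.

\begin{lemma}\label{lem:paths}
Let $\Sigma$, the graph of $v$, be a complete spacelike convex surface.
\begin{enumerate}
\item $\Sigma$ is CAT(0), and its shortest paths can be extended indefinitely.
\item A shortest path $c$ of unit speed is future convex, and $\la c',c'\ra=1$ a.e.
\item If the graphs of $v_n$ are complete spacelike convex surfaces and $v_n\to v$, then the induced distances $d_n$, read on $\R^2$, converge locally uniformly to the distance $d$ of $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (3) when the graphs of the $v_n$ satisfy (2). Let $c$ be a Lipschitz curve in $\R^2$. Where $c$ and $v\circ c$ are differentiable, $(v\circ c)'=\xi\cdot c'$ for every subgradient $\xi$ of $v$ at the point, and likewise for $v_n$. Limits of subgradients of $v_n$ are subgradients of $v$. Hence $(v_n\circ c)'\to(v\circ c)'$ a.e., the lengths converge, and $\limsup d_n\leq d$.

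Conversely, let $c_n$ be unit speed shortest paths on the graphs of $v_n$, between the points above $x$ and $x'$. Their lengths are at most $|x-x'|$. Stop them if they reach $d$-distance $|x-x'|+1$ from $x$. They then stay over a compact set, where the slopes of $v_n$ are bounded away from $1$ for large $n$. So the $c_n'$ are bounded and monotone, and by Helly's theorem a subsequence converges a.e. The limit curve is future convex and satisfies $\la c',c'\ra=1$, so its length is the limit of the lengths. In particular no stopping occurs for large $n$, and $d\leq\liminf d_n$. The convergence is locally uniform because $d_n(x,x')\leq|x-x'|$. We have also found a shortest path satisfying (2) between any two points of $\Sigma$.

If $v$ is $L$-Lipschitz with $L<1$, apply this to its mollifications. Their graphs are complete and have non-positive curvature by the Gauss equation. The acceleration of their geodesics is a non-negative multiple of the future normal, so they satisfy (2). Thus $\Sigma$ is CAT(0) as a limit of CAT(0) spaces, and (2) follows from the uniqueness of shortest paths.

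In general, $v$ agrees near each point with such a Lipschitz function. So (2) holds and $\Sigma$ is locally CAT(0). Then (1) follows from the Cartan--Hadamard theorem and the extension property in manifolds \cite[II.4.1, II.5.12]{BH}. Since (2) now holds for all complete surfaces, so does (3).
\end{proof}

Let $c:[0,1]\to\Sigma$ be a shortest path of constant speed, and $X=c(1)-c(0)$. Then
\begin{equation}\label{eq:chord}
d(c(0),c(1))^2=\la X,X\ra+\int_0^1\la c'-X,c'-X\ra\leq\la X,X\ra~.
\end{equation}
Indeed, the integral is half the mean of $\la c'(s)-c'(t),c'(s)-c'(t)\ra\leq0$ over $[0,1]^2$.

\subsection{Surfaces between two hyperboloids}

For $0<\alpha\leq\beta$, let $\CC(\alpha,\beta)$ be the set of spacelike convex surfaces in $I^+(0)$ on which $\alpha\leq u\leq\beta$. The radial projection identifies such a surface with $\Hy=\{P\in I^+(0):\la P,P\ra=-1\}$.

\begin{lemma}\label{lem:class}
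The set $\CC(\alpha,\beta)$ is compact for local uniform convergence. On each of its elements,
$$\frac{\alpha^2}{\beta}\,d_{\Hy}\leq d\leq\beta\, d_{\Hy}~.$$
In particular these surfaces are complete.
\end{lemma}

\begin{proof}
Let $N\in\Hy$ be normal to a support plane at the point $un$, $n\in\Hy$. The point $\beta N$ is above the surface, so $-\la n,N\ra\leq\beta/u$. This keeps the slopes uniformly away from $1$ on bounded sets, and compactness follows. Along a curve $c=un$ with $\la c',c'\ra=1$ we have $u^2\la n',n'\ra=1+u'^2$. As $c'$ is orthogonal to $N$, we have $1+u'^2=1+\la c',n\ra^2\leq\la n,N\ra^2$. So the hyperbolic speed of $n$ is between $1/\beta$ and $\beta/\alpha^2$.
\end{proof}

\subsection{Tangent cones}\label{sec:cones}

Let $\Sigma$ be complete and $P\in\Sigma$. As $\lambda\to\infty$, the surfaces $\lambda(\Sigma-P)$ converge to a spacelike convex cone. It can be written $\{r\,c(s):r\geq0\}$, where $c$ is a closed Lipschitz curve defined on $\R/\Theta\mathbb Z$ with $\la c,c\ra=\la c',c'\ra=1$. Its induced metric is $dr^2+r^2ds^2$, and we call $\Theta$ its \emph{angle}. By Lemma~\ref{lem:paths}(3),
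\begin{equation}\label{eq:ratio}
d(P,Q)^2/\la Q-P,Q-P\ra\to1\qquad\text{as }Q\to P\text{ in }\Sigma~.
\end{equation}

The unit normals to the support planes of a spacelike convex cone form a compact convex subset of $\Hy$ of area $\Theta-2\pi$. This is the Gauss--Bonnet formula for polyhedral cones, and follows by approximation in general. So $\Theta\geq2\pi$, with equality exactly when the normals lie on a geodesic, that is, when the cone is a union of two half-planes.

\section{A maximum principle}\label{sec:max}

This section concerns smooth objects only. Products of $1$-forms are symmetric, inequalities between them are inequalities of quadratic forms, and
$$[V,G]=V_{11}G_{22}+V_{22}G_{11}-2V_{12}G_{12}=D^2V:\cof D^2G~.$$

\begin{proposition}\label{prop:linear}
Let $\Omega\subset\R^2$ be an open round disc. Let $V,w:\bar\Omega\to\R$ and $U:\bar\Omega\to\R^2$ be smooth, with $D^2V>0$, and suppose that
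$$E=dx\cdot dU+dV\,dw\qquad\text{satisfies}\qquad|E|\leq\eta\,D^2V~.$$
Let $\mu=\det D^2V$, and let $\nu$ be a smooth probability density with compact support in $\Omega$. Then
$$\int_\Omega w\nu\leq\max_{\partial\Omega}w+\eta\left(5+2\log\Big(\int_\Omega\mu\int_\Omega\frac{\nu^2}{\mu}\Big)\right)~.$$
\end{proposition}

Let $G\in C^\infty(\bar\Omega)$ solve $[V,G]=-\nu$ with $G=0$ on $\partial\Omega$ \cite[Chapter~6]{GT}. Denote by $n,\tau,\kappa$ the outer normal, the unit tangent and the curvature of $\partial\Omega$. We have $G\geq0$, so $\nabla G=-|\nabla G|n$ on $\partial\Omega$. The rows of $\cof D^2G$ are divergence free. Integrating by parts in $\Omega$ and then along $\partial\Omega$ gives, for every smooth vector field $F$ and $T=dx\cdot dF$,
\begin{equation}\label{eq:parts}
\int_\Omega T:\cof D^2G+\int_{\partial\Omega}T(\tau,\tau)|\nabla G|=0~.
\end{equation}
The choices $F=\nabla V$ and $F=\nabla G$ yield
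\begin{equation}\label{eq:flux}
\int_{\partial\Omega}D^2V(\tau,\tau)|\nabla G|=1~,\qquad 2\int_\Omega\det D^2G=\int_{\partial\Omega}\kappa|\nabla G|^2\geq0~.
\end{equation}
Let $\lambda_1\leq\lambda_2$ be the eigenvalues of $D^2G$ relative to $D^2V$. Their sum is $-\nu/\mu\leq0$, so $\lambda:=-\lambda_1$ is the larger of their absolute values.

\begin{lemma}\label{lem:weak}
For every $s>0$, $\int_\Omega\min(1,s^2\lambda^2)\,\mu\leq s$.
\end{lemma}

\begin{proof}
The set $\nabla V(\Omega)$ has area $\int\mu$. For $\xi$ in this set, let $x$ minimize $V+sG-\xi\cdot x$ on $\bar\Omega$.

If $x\in\Omega$, then $\xi=\nabla(V+sG)(x)$ and $D^2(V+sG)\geq0$ at $x$. At such a point the Jacobian of $\nabla(V+sG)$ is $(1-s\lambda)(1+s\lambda_2)\mu\leq(1-s^2\lambda^2)\mu$. So these $\xi$ cover an area of at most $\int(1-s^2\lambda^2)_+\,\mu$.

If $x\in\partial\Omega$, the first order conditions give $\xi=\nabla V(x)-rn$ with $r\leq s|\nabla G(x)|$. Also $r>0$, since otherwise $x$ would minimize $V-\xi\cdot x$, whose only minimum is interior. The second order condition along $\partial\Omega$ is $D^2V(\tau,\tau)-\kappa r\geq0$. This quantity is the absolute value of the Jacobian of $(x,r)\mapsto\nabla V(x)-rn$, which is therefore at most $D^2V(\tau,\tau)$. By \eqref{eq:flux}, these $\xi$ cover an area of at most $s$.

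Hence $\int\mu\leq\int(1-s^2\lambda^2)_+\,\mu+s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:linear}]
Put $a=\int\mu$ and $b=\int\nu^2/\mu$, so that $ab\geq1$. By \eqref{eq:flux},
$$\int\lambda^2\mu\leq\int(\lambda_1^2+\lambda_2^2)\mu=b-2\int\det D^2G\leq b~.$$
Lemma~\ref{lem:weak} gives $\int_{\{\lambda>t\}}\mu\leq\min(a,1/t)$. Therefore
$$\int\lambda\mu\leq\int_0^b\min(a,1/t)\,dt+\frac1b\int\lambda^2\mu\leq2+\log(ab)~.$$
Now use \eqref{eq:parts} with $F=U+w\nabla V$, for which $T=wD^2V+E$:
$$\int_\Omega w\nu=\int_{\partial\Omega}\big(wD^2V+E\big)(\tau,\tau)|\nabla G|+\int_\Omega E:\cof D^2G~.$$
The first term is at most $\max_{\partial\Omega}w+\eta$ by \eqref{eq:flux}. The second is at most $2\eta\int\lambda\mu$, as one sees in a basis diagonalizing both Hessians.
\end{proof}

\section{Sum of two almost isometric surfaces}\label{sec:sum}

Let $\phi_1,\phi_2$ be homeomorphisms from a plane $M$ onto complete spacelike convex surfaces in $I^+(0)$, and let $d_1,d_2$ be the induced distances on $M$. Fix $o\in M$, and let $B_r$ be the closed $d_1$-ball of centre $o$ and radius $r$. Put
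$$Y=\phi_1+\phi_2~,\quad Z=\phi_1-\phi_2~,\quad y=Y_H~,\quad \bar y=\frac y{Y_3}~,\quad w=\frac{\la Y,Z\ra}{Y_3}=\frac{f_2-f_1}{Y_3}~.$$
For a pair of points $p,q$ we write $\Delta Y=Y(q)-Y(p)$, and similarly for other maps. Thus $\la\Delta Y,\Delta Z\ra=\la\Delta\phi_1,\Delta\phi_1\ra-\la\Delta\phi_2,\Delta\phi_2\ra$. We assume that, for some $R,\Lambda,\delta>0$:
\begin{itemize}
\item[(a)] $|d_1-d_2|\leq\delta^2(1+d_1)$ on $M\times M$;
\item[(b)] on $B_{5R}$, $|\phi_i|\leq\Lambda$, $u_i\geq1/\Lambda$ and $|\Delta\phi_i|\leq\Lambda d_i(p,q)$;
\item[(c)] $\la\Delta Y,\Delta Y\ra\geq1/\Lambda$ when $p,q\in B_{4R}$ and $d_1(p,q)=R$;
\item[(d)] $y(B_R)$ contains the disc $\Disk$ of centre $y(o)$ and radius $1/\Lambda$.
\end{itemize}
In this section all constants, including those in $O(\cdot)$, depend only on $R$ and $\Lambda$, and $\delta$ is small in terms of them. Our goal is the following statement.

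\begin{proposition}\label{prop:local}
There are $r\in(0,R)$ and $C$ such that:
\begin{enumerate}
\item for each sign and each affine function $\ell$ on $\R^2$,
$$(\pm w-\ell\circ\bar y)(o)\leq\sup_{B_R\setminus B_r}(\pm w-\ell\circ\bar y)+C(1+|\nabla\ell|)\,\omega(\delta^2)~;$$
\item for $p,q\in B_r$, $|\la\Delta Y,\Delta Z\ra|\leq C\big(\omega(\delta^2)+\sup_{B_R}|w|\big)$.
\end{enumerate}
\end{proposition}

\subsection{Convexity}

Let $p,q\in B_{4R}$, and let $\gamma_i:[0,1]\to M$ be the $d_i$-shortest path from $p$ to $q$ with constant speed. Both paths stay in $B_{5R}$, as balls are convex. For $m=\gamma_1(s)$, the CAT(0) inequality gives
$$d_2(m,\gamma_2(s))^2\leq(1-s)d_2(m,p)^2+s\,d_2(m,q)^2-s(1-s)d_2(p,q)^2~.$$
The right-hand side vanishes if $d_2$ is replaced by $d_1$, so it is $O(\delta^2)$. Consequently, for $i,j\in\{1,2\}$,
\begin{equation}\label{eq:two}
\phi_j\circ\gamma_i=\phi_j\circ\gamma_j+O(\delta)~.
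\end{equation}
In particular $Y\circ\gamma_i$ is within $O(\delta)$ of the future convex curve $\Gamma=\phi_1\circ\gamma_1+\phi_2\circ\gamma_2$.

\begin{lemma}\label{lem:convex}
There is a constant $L<1$ such that the convex $L$-Lipschitz function
$$v(x)=\min\{P_3+L|x-P_H|:P\in\operatorname{conv}Y(B_{3R})\}$$
satisfies $Y_3=v(y)+O(\delta)$ on $B_{3R}$. Moreover $d_1(p,q)\leq C(|\Delta y|+\delta)$ on $B_{3R}$.
\end{lemma}

\begin{proof}
Let $p\neq q$ be in $B_{3R}$. Extend the $d_1$-shortest path between them by a length $R$ at each end. Consider the curve $\Gamma$ associated with the extended path, parametrized by $d_1$-length. By (c), its difference quotients $X^-,X^+$ over the two added intervals lie in a fixed compact set of spacelike vectors. Its difference quotient $X$ over the middle interval satisfies $X^-\preceq X\preceq X^+$. Hence $X$ also lies in a fixed compact set of spacelike vectors. Since $\Delta Y=d_1(p,q)X+O(\delta)$, we get the last assertion, and a constant $L<1$ with
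\begin{equation}\label{eq:slope}
|\Delta Y_3|\leq L|\Delta y|+C\delta\qquad\text{on }B_{3R}~.
\end{equation}

Clearly $v(y(q))\leq Y_3(q)$. A point $P\in\operatorname{conv}Y(B_{3R})$ is a convex combination of four points of $Y(B_{3R})$. Interpolating three times along $d_1$-shortest paths, we find $m\in B_{3R}$ and $W\succeq0$ with $P=Y(m)+W+O(\delta)$. As $W_3\geq L|W_H|$, \eqref{eq:slope} gives
\[P_3+L|y(q)-P_H|\geq Y_3(m)+L|y(q)-y(m)|-C\delta\geq Y_3(q)-C'\delta~.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:flat}
Let $p,q\in B_R$. Suppose that $v$ is within $O(\delta)$ of an affine function on the segment $\{y(p)+s\Delta y:-\frac12\leq s\leq\frac32\}$. Then $\la\Delta Y,\Delta Z\ra=O(\delta^2)$. Moreover, if $m\in B_R$ and $y(m)=y(p)+s\Delta y$ with $s\in[0,1]$, then $Z(m)=Z(p)+s\Delta Z+O(\delta)$.
\end{lemma}

\begin{proof}
Fix $i$. Extend the $d_i$-shortest path $\gamma_i$ from $p$ to $q$ to the interval $[-\frac12,\frac32]$; it stays in $B_{3R}$. Let $\gamma_{3-i}$ be the shortest path for the other distance, on the same interval and with the same endpoints. For $j=1,2$, the curve
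$$W_j(s)=\phi_j(\gamma_j(s))-(1-s)\phi_j(\gamma_j(0))-s\,\phi_j(\gamma_j(1))$$
is future convex and vanishes at $0$ and $1$. By \eqref{eq:two},
$$Y(\gamma_i(s))=Y(p)+s\Delta Y+W_1(s)+W_2(s)+O(\delta)~.$$
Both $Y(\gamma_i(s))$ and $Y(p)+s\Delta Y$ are within $O(\delta)$ of the graph of $v$. For $s\in\{-\frac12,\frac32\}$ we have $W_j(s)\succeq0$. Since $L<1$, this forces $W_1(s)+W_2(s)=O(\delta)$, hence $W_j(s)=O(\delta)$. On $[0,1]$,
$$-2W_j(-\tfrac12)\preceq W_j'\preceq2W_j(\tfrac32)~,$$
so $W_j'$ and $W_j$ are $O(\delta)$ there.

By \eqref{eq:chord}, $\la\Delta\phi_i,\Delta\phi_i\ra=d_i(p,q)^2+O(\delta^2)$. This holds for both values of $i$, and (a) gives the first claim. We have also shown that $Y\circ\gamma_1$ and $Z\circ\gamma_1$ are affine on $[0,1]$ up to $O(\delta)$. Lemma~\ref{lem:convex} then gives $d_1(m,\gamma_1(s))=O(\delta)$, and the second claim follows.
\end{proof}

\subsection{Smoothing}

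Set
$$h=\delta/\log(1/\delta)~,\qquad\eta=\delta^2/h=\delta\log(1/\delta)~.$$
For each $x\in\Disk$ choose a point of $B_R$ where $y=x$, and write $Y(x),Z(x)$ for the values there. By Lemma~\ref{lem:convex}, another choice changes them by $O(\delta)$, and $|Z(x)-Z(x')|\leq C(|x-x'|+\delta)$. Let $\Disk'$ be the disc concentric to $\Disk$ with half the radius.

\begin{lemma}\label{lem:smooth}
There are smooth maps $\hat Y(x)=(x,V(x))$ and $\hat Z$ on $\Disk'$ such that
$$\hat Y-Y=O(\delta)~,\quad\hat Z-Z=O(\eta)~,\quad|\nabla V|\leq\tfrac{1+L}2~,\quad D^2V\geq h|dx|^2~,$$
and $|\la d\hat Y,d\hat Z\ra|\leq C\eta\,D^2V$.
\end{lemma}

\begin{proof}
\emph{The surface.} Let $\psi$ be the Legendre transform of $v+h|\cdot|$. It is infinite outside the disc of radius $L+h$. Define $V=hF$, where
$$F(x)=\frac{|x|^2}2+\log\int_{\R^2}e^{(\xi\cdot x-\psi(\xi))/h}\,d\xi~.$$
We always have $\xi\cdot x-\psi(\xi)\leq v(x)+h|x|$. If $\xi$ is within $h$ of a subgradient of $v$ at $x$, then $\xi\cdot x-\psi(\xi)\geq v(x)-h|x|$. So $V=v+O(h\log(1/h))=v+O(\delta)$ on $\Disk$.

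The first three derivatives of $F-|x|^2/2$ are the mean, the covariance and the third central moment of $\xi/h$ for a log-concave probability measure. This gives the bound on $\nabla V$, and $|dx|^2\leq D^2F\leq2h^{-2}|dx|^2$. The third central moment of a real log-concave variable is at most twice the cube of its standard deviation \cite{BE}. So $|D^3F(e,e,e)|\leq2D^2F(e,e)^{3/2}$ for all vectors $e$. By \cite[Theorem~2.1.1]{NN}, it follows that
$$\tfrac14D^2F_x\leq D^2F_{x+e}\leq4D^2F_x\qquad\text{if }D^2F_x(e,e)\leq\tfrac14~.$$

\emph{A partition of unity.} Put $|e|_x=K\,D^2F_x(e,e)^{1/2}$ and $\EE(x,s)=\{x+e:|e|_x\leq s\}$. Take the constant $K$ so large that, for $x\in\Disk'$, the ellipse $\EE(x,4)$ lies in $\Disk$ and the norms at its points are within a factor $2$ of $|\cdot|_x$. On this ellipse $V$ is within $O(h)$ of its tangent plane at $x$. Therefore Lemma~\ref{lem:flat} applies to any two points of $\EE(x,2)$.

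Choose a maximal family of points $x_j\in\Disk'$ such that the $\EE(x_j,\frac1{10})$ are disjoint. The $\EE(x_j,\frac12)$ cover $\Disk'$, and a comparison of areas shows that the $\EE(x_j,1)$ have bounded overlap. So there is a smooth partition of unity $(\chi_j)$ on $\Disk'$, with $\chi_j$ supported in $\EE(x_j,1)$ and $\sum_j|d\chi_j(e)|\leq C|e|_x$.

\emph{Approximation by Killing fields.} Fix $j$. We use affine coordinates $(\xi,\zeta)\in\R^2\times\R$ on $\R^{2,1}$ adapted to $j$. The coordinate $\xi$ is a function of the horizontal part and maps $\EE(x_j,2)$ onto the unit disc. The coordinate $\zeta$ is the height above the tangent plane of $V$ at $x_j$, divided by $\delta$. Over the unit disc, $Y$ and $\hat Y$ have bounded coordinates.

We describe a vector $Z$ by the components $(Z',Z'')$ of the covector $\la Z,\cdot\ra=Z'\cdot d\xi+Z''d\zeta$. In particular $Z''=-\delta Z_3$. With $J$ the rotation by $\pi/2$, the Killing fields of $\R^{2,1}$ are the fields with components
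\begin{equation}\label{eq:killing}
(-\zeta a+\theta J\xi+b',\ a\cdot\xi+b'')~,\qquad a,b'\in\R^2,\quad\theta,b''\in\R~.
\end{equation}
We claim that there is a Killing field $K_j$ such that $Z-K_j(Y)$ has components $O(\delta^2)$ over the unit disc.

By Lemma~\ref{lem:flat}, $Z''$ is affine up to $O(\delta^2)$ on every segment. Subtract a Killing field so that $Z''$ vanishes at the vertices of an inscribed equilateral triangle. Then $Z''=O(\delta^2)$ on the triangle, and, using segments through the centre, on the whole disc. The subtraction does not change $\la\Delta Y,\Delta Z\ra$, so now $\Delta\xi\cdot\Delta Z'=O(\delta^2)$ for all pairs of points. Let $e_1,e_2$ be the standard basis. Subtract a field $(\theta J\xi+b',0)$ to get $Z'(0)=0$ and $Z'(e_1)\cdot e_2=0$. The three pairs among $0,e_1,e_2$ show that $Z'(e_1)$ and $Z'(e_2)$ are $O(\delta^2)$. Pairing any $\xi$ with these three points gives $Z'(\xi)=O(\delta^2)$. This proves the claim.

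\emph{Gluing.} Define $\hat Z=\sum_j\chi_jK_j(\hat Y)$. The Euclidean norms of $d\xi$ and $d\zeta$ are $O(1/h)$, so $|Z-K_j(Y)|=O(\eta)$ on $\EE(x_j,2)$. Write $K_j$ as in \eqref{eq:killing}. The function $a\cdot\xi+b''=-\delta Z_3+O(\delta^2)$ oscillates by $O(\delta^2)$ on a Euclidean disc of radius $h/C$. So $a\cdot d\xi$ has Euclidean norm $O(\eta)$, and $|K_j(\hat Y)-K_j(Y)|=O(\eta)$. Thus $\hat Z-Z=O(\eta)$.

Let $x\in\EE(x_j,1)\cap\EE(x_l,1)$, and use the coordinates adapted to $j$. The field $K_l-K_j$, evaluated at $Y$, has components $O(\delta^2)$ on $\EE(x,\frac12)$, because the changes between the two systems of coordinates are bounded. This ellipse contains a $\xi$-disc of radius $\frac18$, so the coefficient $a$ of $K_l-K_j$ is $O(\delta^2)$. Hence $(K_l-K_j)(\hat Y(x))$ also has components $O(\delta^2)$. The coordinates of $d\hat Y(e)$ are $O(|e|_x)$. Since the $K_l$ are Killing fields and $\sum_l d\chi_l=0$,
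\begin{align*}
|\la d\hat Y(e),d\hat Z(e)\ra|&=\Big|\sum_ld\chi_l(e)\,\la d\hat Y(e),(K_l-K_j)(\hat Y)\ra\Big|\\
&\leq C\delta^2|e|_x^2=CK^2\eta\,D^2V(e,e)~.\qedhere
\end{align*}
\end{proof}

\subsection{A projective transformation}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
The map $\hat Y$ takes values in a fixed compact subset of $I^+(0)$. Put
$$\bar x=\frac xV~,\qquad\bar V=-\frac1V~,\qquad U=\frac{\hat Z_H}V~,\qquad\hat w=\frac{\la\hat Y,\hat Z\ra}V~.$$
As $|\bar x|<1$ and $|\nabla V|\leq\frac{1+L}2$, the map $x\mapsto\bar x$ is a uniformly bi-Lipschitz diffeomorphism onto its image. This image contains the closure of a disc $\Omega$ of radius $1/C$ centred at the image of $y(o)$. Choose $r$ so small that $y(B_r)$ lies in $\Disk'$ and is mapped into $\Omega$. From now on $\bar V,U,\hat w$ are functions of $\bar x$.

The function $m=V-x\cdot\nabla V$ lies between two positive constants. Direct computations give $\nabla\bar V=\nabla V/m$ and $D^2\bar V(d\bar x,d\bar x)=D^2V(dx,dx)/(mV)$, as well as, for two points $x,x'$,
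\begin{equation}\label{eq:proj}
\Delta\bar x\cdot\Delta U+\Delta\bar V\,\Delta\hat w=\frac{\la\Delta\hat Y,\Delta\hat Z\ra}{V(x)V(x')}~.
\end{equation}
So $E=d\bar x\cdot dU+d\bar V d\hat w$ satisfies $|E|\leq C\eta D^2\bar V$. This bound is unchanged if $(U,\hat w)$ is replaced by $(\pm U+\bar V\nabla\ell,\pm\hat w-\ell)$.

Apply Proposition~\ref{prop:linear} with a density $\nu\leq C\delta^{-2}$ supported within $\delta$ of the centre of $\Omega$. Here $\int\mu\leq C$ because $\nabla\bar V$ is bounded, and $\mu\geq h^2/C$. The error term is therefore $O(\eta\log(1/\delta))=O(\omega(\delta^2))$. At corresponding points, $\hat w=w+O(\eta)$ and $\bar x=\bar y+O(\delta)$. The support of $\nu$ corresponds to points at distance $O(\delta)$ from $o$, and $\partial\Omega$ to points of $B_R\setminus B_r$. This proves (1).

For (2), let $t=\eta+\sup_{B_R}|w|$ and $F=U+\hat w\nabla\bar V$. Then $d\bar x\cdot dF=E+\hat wD^2\bar V$ is bounded by $CtD^2\bar V$. Integrating along a segment of $\Omega$ gives
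$$|\Delta\bar x\cdot\Delta F|\leq Ct\,\Delta\bar x\cdot\Delta(\nabla\bar V)\leq C't~.$$
So the left-hand side of \eqref{eq:proj} is $O(t)$, and Lemma~\ref{lem:smooth} concludes.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

The groups play no role until the last subsection. We call \emph{$\epsilon$-pair} two homeomorphisms $\phi_1,\phi_2$ from a plane $M$ onto elements of $\CC(\alpha,\beta)$ whose induced distances satisfy $|d_1-d_2|\leq\epsilon(1+d_1)$.

\subsection{Isometric surfaces}

\begin{proposition}\label{prop:unique}
For a $0$-pair, there is $A\in O^+(2,1)$ such that $\phi_1=A\phi_2$.
\end{proposition}

\begin{proof}
It is enough to prove that $f_1=f_2$. Indeed, for two points $p,q$,
$$\la\Delta\phi,\Delta\phi\ra=2u(p)u(q)(\cosh d_{\Hy}-1)-(\Delta u)^2~,$$
where $d_{\Hy}$ is the distance between the radial projections. If $u_1=u_2$, then \eqref{eq:ratio} shows that the homeomorphism of $\Hy$ relating the two radial projections, and its inverse, have pointwise Lipschitz constant $1$ everywhere. It is then an isometry.

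Suppose that $f_2>f_1$ somewhere; the other case is symmetric.

\emph{A strict maximum.} For $a\in I^+(0)$, the function $f_2-f_1+2\la a,\phi_1\ra$ tends to $-\infty$ at infinity. Its maximum is a convex function of $a$. Where that function is differentiable, the maximum point is unique, because its image under $\phi_1$ is determined by the differential. Take such an $a$ close to $0$, and replace $\phi_1$ by $\phi_1+a$. Then $f_2-f_1$ attains a maximum $t>0$ at a single point $o$.

\emph{The tangent cones.} Dilate both surfaces about $\phi_i(o)$. By Lemma~\ref{lem:paths}(3), along a sequence of dilation factors $\lambda\to\infty$, the isometry between them converges to an isometry between the tangent cones. In the notation of Section~\ref{sec:cones}, we write it $r\,c_1(s)\mapsto r\,c_2(s)$. Let $m_i=-\la\phi_i(o),c_i\ra$. Since $o$ is a maximum, $m_2\leq m_1$. By Lemma~\ref{lem:paths}(2), $r\,m_i(s)$ is convex along the geodesics of $dr^2+r^2ds^2$, so $m_i''+m_i\geq0$ as a distribution. Consider
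$$\mathcal A(m)=\int_0^\Theta\frac{\sqrt{1+m^2+m'^2}}{1+m^2}\,ds~.$$
Its derivative at a smooth periodic $m$ in the direction $\dot m$ is
$$-\int_0^\Theta\frac{(m''+m)\,\dot m}{(1+m^2+m'^2)^{3/2}}\,ds~.$$
By mollification and linear interpolation, $\mathcal A$ is non-increasing on the set of periodic functions with $m''+m\geq0$.

On the other hand, let $\kappa\in[0,1]$. Apply to the $i$-th cone the linear map that fixes $\phi_i(o)^\perp$ and multiplies $\phi_i(o)$ by $\sqrt{1-\kappa^2}$. The result is a spacelike convex cone, and it is a plane if $\kappa=1$. With $m=\kappa m_i/u_i(o)$, the image $c$ of $c_i$ satisfies
$$\la c,c\ra=1+m^2~,\qquad\la c,c'\ra=mm'~,\qquad\la c',c'\ra=1+m'^2~.$$
So the new cone has angle $\mathcal A(m)$. Now
$$2\pi=\mathcal A(m_2/u_2(o))\geq\mathcal A(m_1/u_2(o))~,$$
and the right-hand side is the angle obtained from the first cone with $\kappa=u_1(o)/u_2(o)<1$. By Section~\ref{sec:cones}, the first cone is a union of two half-planes. Hence $\Theta=2\pi$, and the second cone is also a union of two half-planes.

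Let $c_1(0)=-c_1(\pi)$ direct the edge of the first cone. The rays $s=0$ and $s=\pi$ form a geodesic of the second cone, so $c_2(0)+c_2(\pi)\succeq0$. As $m_2(0)+m_2(\pi)\leq m_1(0)+m_1(\pi)=0$, this vector is zero. So the edges can be taken to correspond.

\emph{The contradiction.} Compose each $\phi_i$ with an element of $O^+(2,1)$, which does not change $f_i$, so that $c_i(0)=(1,0,0)$ and the second coordinate of $c_i(\pi/2)$ is positive. The sum of the two cones is then parametrized by
$$(s_1,s_2)\mapsto(2s_1,0,0)+|s_2|\,\big(c_1(\pm\tfrac\pi2)+c_2(\pm\tfrac\pi2)\big)~,$$
where $\pm$ is the sign of $s_2$. All its chords are spacelike, and its horizontal part is a homeomorphism of $\R^2$. Take $R=1/\lambda$ with $\lambda$ large in our sequence. By uniform convergence, and a degree argument for (d), the assumptions of Section~\ref{sec:sum} hold for some $\Lambda$ and for every $\delta>0$.

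By Lemma~\ref{lem:convex}, $Y(B_R)$ lies on the graph of $v$. A support plane at $Y(o)$ gives $Y_3\geq\xi\cdot y+b$ with equality at $o$, and $b>0$ because $|\xi|<1$ and $Y(o)\in I^+(0)$. Let $\ell(x)=t(1-\xi\cdot x)/b$. On $B_R\setminus\{o\}$ we have $w<t/Y_3\leq\ell\circ\bar y$, while $w=\ell\circ\bar y$ at $o$. This contradicts Proposition~\ref{prop:local}(1) as $\delta\to0$.
\end{proof}

\subsection{Almost isometric surfaces}

\begin{lemma}\label{lem:close}
For every $\kappa>0$ there is $\epsilon_0(\kappa,\alpha,\beta)>0$ with the following property. Given an $\epsilon_0$-pair and $o\in M$, one can compose $\phi_1$ and $\phi_2$ with elements of $O^+(2,1)$ so that $\phi_1(o)$ is on the vertical axis and $|\phi_1-\phi_2|\leq\kappa$ on $B_5$.
\end{lemma}

\begin{proof}
Otherwise take counterexamples with $\epsilon_0\to0$, and put both $\phi_i(o)$ on the vertical axis. By Lemmas~\ref{lem:class} and~\ref{lem:paths}(3), the surfaces and their distances converge along a subsequence. By a diagonal argument, the maps $\phi_2\circ\phi_1^{-1}$ and their inverses subconverge, locally uniformly, to isometries between the limit surfaces. These isometries are linear by Proposition~\ref{prop:unique}, a contradiction.
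\end{proof}

\begin{proposition}\label{prop:pair}
Given $\alpha,\beta,R$, there are $C,\epsilon_0>0$ such that every $\epsilon$-pair with $0<\epsilon\leq\epsilon_0$ satisfies $|u_1-u_2|\leq C\omega(\epsilon)$ on $M$. If $\phi_1(o)$ is on the vertical axis, there is $A\in O^+(2,1)$ with $|\phi_1-A\phi_2|\leq C\omega(\epsilon)$ on $B_R$.
\end{proposition}

\begin{proof}
Let $\kappa$ be small, and normalize the pair at any point $o$ as in Lemma~\ref{lem:close}. Then $Y=2\phi_1+O(\kappa)$ on $B_5$. The assumptions of Section~\ref{sec:sum} hold with radius $1$, with $\delta=\sqrt\epsilon$, and with $\Lambda$ depending only on $\alpha,\beta$. Indeed, (b) comes from Lemma~\ref{lem:class} and (c) from \eqref{eq:chord}. Assumption (d) follows by a degree argument, since the horizontal projection of $\phi_1(B_1)$ contains the unit disc. In particular, the number $r$ of Proposition~\ref{prop:local} does not depend on $\kappa$.

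Let $t=\sup_M|f_2-f_1|/u_1$, and choose $o$ where this ratio is at least $(1-\kappa)t$. The function $(\phi_1)_3/u_1$ is the hyperbolic cosine of the distance in $\Hy$ between the radial projections of $\phi_1$ and $\phi_1(o)$. By Lemma~\ref{lem:class},
$$|w(o)|\geq t\Big(\frac12-C\kappa\Big)~,\qquad|w|\leq t\Big(\frac1{2\cosh(r/\beta)}+C\kappa\Big)\quad\text{on }B_1\setminus B_r~.$$
Fix $\kappa$ small enough. Proposition~\ref{prop:local}(1) with $\ell=0$ then gives $t\leq C\omega(\epsilon)$, which is the first claim.

Now let $o$ be arbitrary. By Proposition~\ref{prop:local}(2) and the first claim,
\begin{equation}\label{eq:gram}
\la\phi_1(p),\phi_1(q)\ra=\la\phi_2(p),\phi_2(q)\ra+O(\omega(\epsilon))\qquad\text{for }p,q\in B_r~.
\end{equation}
Take $p_1,p_2,p_3\in B_{r/2}$ such that the radial projections of the $\phi_1(p_j)$ form an equilateral triangle of circumradius $r/(2\beta)$ around the axis. The $\phi_1(p_j)$ form a basis whose matrix and inverse matrix are bounded. The linear map $T$ sending $\phi_1(p_j)$ to $\phi_2(p_j)$ satisfies $T^*T=I+O(\omega(\epsilon))$, where $T^*$ is the Minkowski adjoint. So $A=(T^*T)^{1/2}T^{-1}$ belongs to $O^+(2,1)$. Using \eqref{eq:gram} with $q=p_j$, we get $\phi_1-A\phi_2=O(\omega(\epsilon))$ on $B_r$.

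Thus each ball of radius $r$ has such an isometry. If two centres in $B_R$ are at distance at most $r/2$, the three points chosen for one lie in the ball of the other, so the two isometries differ by a factor $I+O(\omega(\epsilon))$. A chain of at most $1+2R/r$ steps gives the second claim.
\end{proof}

\subsection{Compact surfaces}

We return to the hypotheses of Theorem~\ref{thm:upper}.

\begin{lemma}\label{lem:bounds}
The surfaces $\phi_i(\tilde S)$ belong to $\CC(\alpha,3D)$, where $\alpha>0$ depends only on $\sigma$ and the genus.
\end{lemma}

\begin{proof}
We drop the index, and let $m=\min u=u(p)$. The lower bound is obtained as in \cite[Section~4.1]{FS}. The area of $\Hy/\rho(\pi_1S)$ depends only on the genus. So some $\rho(\gamma)\neq1$ moves the radial projection of $\phi(p)$ by at most a number $l$ depending only on the genus. By \eqref{eq:chord}, $\sigma\leq\tilde d(p,\gamma.p)\leq2m\sinh(l/2)$.

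By Lemma~\ref{lem:paths}(2), $f''\geq-2$ along unit speed geodesics. Along a geodesic through a maximum point of $f$, both one-sided derivatives of $f$ at that point must then vanish. Hence $\max f\leq m^2+D^2$. A closed hyperbolic surface has diameter at least $1$, so Lemma~\ref{lem:class} gives $m^2\leq D\sqrt{m^2+D^2}$. It follows that $m\leq2D$ and $u\leq3D$.
\end{proof}

Suppose that $\epsilon<\sigma/4$. When $\tilde d_i(p,q)\leq\sigma/2$, this number equals the $d_i$-distance between the projections to $S$. Moving $q$ continuously along a $\tilde d_1$-shortest path from $p$, we deduce that $\tilde d_2\leq\tilde d_1+\epsilon$ as long as $\tilde d_1\leq\sigma/4$. By subdivision, $\tilde d_2\leq\tilde d_1+\epsilon(1+4\tilde d_1/\sigma)$ everywhere, and the same holds with the indices exchanged.

So $(\phi_1,\phi_2)$ is a $C\epsilon$-pair. Proposition~\ref{prop:pair}, with radius $R+1$, gives the estimates on $u_i$ and $\phi_i$. The estimate on the holonomies follows by evaluating $\rho_i(\gamma)\phi_i(p)=\phi_i(\gamma.p)$ at the points $p_1,p_2,p_3$ above. This proves Theorem~\ref{thm:upper}.

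\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

\subsection{A construction in the plane}

In this section $(x,y)$ are coordinates on $\R^2$, $k$ is a large integer, and constants do not depend on $k$. We write $O_*(a)$ for a quantity bounded by $e^{Ck^2}a$. Let $\mathcal R=[e^{-k^2},1]\times[-1,1]$.

\begin{proposition}\label{prop:plane}
There are a smooth function $V$ on $\{x>0\}$, and smooth maps $w,e:\R^2\to\R$ and $U:\R^2\to\R^2$ supported in the interior of $\mathcal R$, such that:
\begin{enumerate}
\item $V+w$ and $V-w$ are convex;
\item $\max|w|\geq k/C$;
\item $dV\,dw+dx\,dU_1+dy\,dU_2=-k^2e\,dy^2$;
\item $\big|\int_Ik^2e\,dy\big|\leq Ck$ for every straight segment $I$.
\end{enumerate}
On $\mathcal R$, these maps and their first two derivatives are $O_*(1)$.
\end{proposition}

\begin{proof}
Use the variables $t=\log x$ and $r=ky$, and put
$$\theta=t+r~,\qquad V=-t+\tfrac12r^2+\tfrac1{10}\cos\theta~.$$
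In the frame $(x\partial_x,k^{-1}\partial_y)$, the Hessian of a function $a$ of $(x,y)$ has matrix
$$\mathcal Ha=\begin{pmatrix}a_{tt}-a_t&a_{tr}\\a_{tr}&a_{rr}\end{pmatrix}~.$$
In particular
$$\mathcal HV=I+\frac1{10}\begin{pmatrix}\sin\theta-\cos\theta&-\cos\theta\\-\cos\theta&-\cos\theta\end{pmatrix}\geq\frac12I~,$$
and $[V,a]=k^2x^{-2}\LL a$, where
$$\LL=\LL_0+\tfrac1{10}\big(\sin\theta\,\partial_r^2-\cos\theta\,\LL_1\big)~,$$
$$\LL_0=\partial_t^2-\partial_t+\partial_r^2~,\qquad\LL_1=(\partial_t-\partial_r)^2-\partial_t~.$$
Both $\LL a$ and $\LL(a\cos\theta)$ are sums, over $|n|\leq2$, of $e^{in\theta}$ times a constant coefficient operator applied to $a$. The term $n=0$ of $\LL a$ is $\LL_0a$. Since $(\partial_t-\partial_r)\theta=0$, the term $n=0$ of $\LL(a\cos\theta)$ is $Qa$, with
$$Q=-\tfrac1{10}\partial_r-\tfrac1{20}\LL_1~.$$

Call a function \emph{slow} if it has the form $a_k(t/k^2,r/k)$, where the $a_k$ are supported in a fixed compact subset of $(-1,0)\times(-1,1)$ and their derivatives of each order are bounded independently of $k$. Fix a non-zero smooth function $b$ with compact support in that open rectangle, and let $B=k^2b(t/k^2,r/k)$. Let $\mathcal I$ be the ideal generated by $\partial_t$ and $\partial_r^2$ in the ring of constant coefficient operators. It contains $\LL_0$, $\LL_1$ and the entries of $\mathcal H$. For $N\in\mathcal I$, the function $NB$ is slow. Define
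$$P=\prod_{n=\pm1,\pm2}(\partial_t+in)(\partial_t+in-1)~,\qquad w=QPB-(\LL_0PB)\cos\theta~.$$
The operator $P$ is real and has constant term $40$. So $w=-4k\,(\partial_2b)(t/k^2,r/k)+O(1)$, which gives (2). The matrix $\mathcal Hw$ is bounded independently of $k$. Multiplying $b$ by a small constant, we obtain (1).

In $\LL w$ the term $n=0$ is $\LL_0QPB-Q\LL_0PB=0$. Therefore
$$\LL w=\sum_{n=\pm1,\pm2}e^{in\theta}N_nPB~,\qquad N_n\in\mathcal I~.$$
Let $P_n$ be $P$ without its two factors of index $n$, and set
$$e=\sum_{n=\pm1,\pm2}e^{in\theta}e_n~,\qquad e_n=N_nP_nB~.$$
This function is real, and the $e_n$ are slow. We have $(\partial_t^2-\partial_t)e=\LL w$, that is, $\partial_x^2(k^2e)=[V,w]$.

The operator $T\mapsto\partial_y^2T_{xx}+\partial_x^2T_{yy}-2\partial_x\partial_yT_{xy}$ sends $dV\,dw$ to $-[V,w]$. So it annihilates $T=dV\,dw+k^2e\,dy^2$, as well as every form $dx\,dU_1+dy\,dU_2$. Put
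$$U_1=-\int_0^xT_{xx}\,dx~,\qquad U_2=-\int_0^x(2T_{xy}+\partial_yU_1)\,dx~.$$
Then $T+dx\,dU_1+dy\,dU_2=a\,dy^2$, with $a_{xx}=0$ and $a=0$ near $x=0$. So $a=0$, which is (3). To the right of the support of $T$, the field $U$ is a Killing field vanishing for $|y|\geq1$, hence is zero. So $U$ is supported in the interior of $\mathcal R$.

It remains to prove (4), that is, to bound $\int_Ie_ne^{in\theta}dr$. We may assume that $I\subset\mathcal R$ and that $r$ is not constant on $I$. Both $t$ and $r$ are monotone on $I$, so $e_n$ is bounded and has bounded total variation there. Up to an additive constant, $\theta=r$ or $\theta=r+\log|r-r_0|$ on $I$, where $r-r_0$ does not vanish. Outside an $r$-interval of length at most $2$, $d\theta/dr$ is monotone and at least $1/2$. One integration by parts then bounds the integral.

The last assertion is clear from the formulas.
\end{proof}

\subsection{Modification of a face}

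By \cite{Fil}, the polyhedral metric $d$ has a Fuchsian convex isometric immersion whose image is a locally finite union of compact convex polygons. Let $F$ be a face, that is, a two-dimensional intersection with a support plane. Its stabilizer is finite, hence trivial. After a linear isometry and a homothety, which only affects the constants, $F$ lies in a horizontal plane at height $z>0$ and contains a disc of radius $4$. We take the centre of this disc as the origin of the coordinates $(x,y)$.

Extend $V|_{\mathcal R}$ to $\R^2$ as the supremum of its tangent planes. The functions $V\pm w$ remain convex. Let $\Lambda=O_*(1)$ bound their absolute values and their Lipschitz constants on $F$. Put $h=e^{-Kk^2}$, with $K$ a large constant, and define on $F$
$$v_\pm=z+h\max\big(V\pm w-2\Lambda,\ -3\Lambda\operatorname{dist}(\cdot,\partial F)\big)~.$$
These functions are convex, equal to $z$ on $\partial F$, and have slopes $O_*(h)$. They are given by the first expression on the disc of radius $3$, and they coincide outside $\mathcal R$.

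Replace $F$ by the graph of $v_\pm$, and do the same equivariantly on the orbit of $F$. The dihedral angles are non-zero and there are finitely many orbits of edges. So for large $k$ the new surfaces $\Sigma_\pm$ are locally convex away from the vertices. They are therefore invariant spacelike convex surfaces in $I^+(0)$.

The map $\Phi=\mathrm{id}+2h^2U$ is a diffeomorphism supported in $\mathcal R$. Over $F$, parametrize $\Sigma_+$ by $p\mapsto(p,v_+(p))$ and $\Sigma_-$ by $p\mapsto(\Phi(p),v_-(\Phi(p)))$. Extend equivariantly, leaving the other faces unchanged. This defines metrics $d_k^\pm$ on $S$, together with their Fuchsian convex isometric immersions. The metrics have non-positive curvature by Lemma~\ref{lem:paths}. They converge uniformly to $d$, since lengths are multiplied by $1+O_*(h^2)$. On $\mathcal R$ we have $f_+-f_-=4zhw+O_*(h^2)$, so
\begin{equation}\label{eq:far}
\max_S|u_{d_k^+}-u_{d_k^-}|\geq hk/C~.
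\end{equation}

\begin{lemma}\label{lem:near}
$|d_k^+-d_k^-|\leq Ch^2k$.
\end{lemma}

\begin{proof}
Let $g_\pm=dx^2+dy^2-dv_\pm^2$. By Proposition~\ref{prop:plane}(3),
$$\Phi^*g_--g_+=-4h^2k^2e\,dy^2+O_*(h^4)$$
on $\mathcal R$, and the two length structures agree away from the orbit of $\mathcal R$.

Lift a shortest path of $d_k^+$ to a unit speed geodesic $c$ of $\Sigma_+$. Its length is bounded. So its passages over the orbit of $\mathcal R$ are contained in a bounded number of disjoint arcs, each lying over a copy of the disc of radius $3$. Move such an arc over $F$. There $c'$ is monotone for $\preceq$ and has vertical component $O_*(h)$, so it is constant up to $O_*(h)$. The projection of the arc is thus within $O_*(h)$ of a straight segment, in position and in velocity. By Proposition~\ref{prop:plane}(4), and since $\sqrt{1+a}\leq1+a/2$, its length for $\Phi^*g_-$ exceeds its length for $g_+$ by at most
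$$-2h^2\int k^2e\,y'^2+O_*(h^4)\leq Ch^2k+O_*(h^3)~.$$
If $K$ is large, the last term is less than $h^2$. Hence $d_k^-\leq d_k^++Ch^2k$. The same argument, applied to the geodesics of $\Sigma_-$ and to $\Phi^{-1}$, gives the other inequality.
\end{proof}

Let $\epsilon_k=Ch^2k$ be the bound of Lemma~\ref{lem:near}. Then $\epsilon_k\to0$, and $\log(1/\epsilon_k)\leq2Kk^2$ for large $k$. The right-hand side of \eqref{eq:far} is a constant multiple of $\epsilon_k^{1/2}k^{1/2}$, so it is at least $c\,\epsilon_k^{1/2}\log^{1/4}(1/\epsilon_k)$. This proves Theorem~\ref{thm:lower}.

\end{document}
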